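\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\title[]{A Note on the Blaschke Connection of an Ovaloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

Affine differential geometry equips a strongly convex hypersurface with a
metric and a connection, both named after Blaschke. On a compact
hypersurface the metric is complete, but the connection does not preserve
it, and compactness alone says nothing about its geodesics. The various
notions of completeness in this subject were taken up by
K. Nomizu~\cite{N}; see also~\cite{NS}. The closest result to ours is that
of B. Opozda~\cite[Theorem 5.4]{O}, who showed that the
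\emph{centroaffine} connection of an ovaloid is complete. To our knowledge
it has remained open whether the Blaschke connection of every ovaloid is
complete. We show that the answer is no in every dimension. In fact, for a
$C^3$-open and dense set of ovaloids, a nonempty open set of geodesics is
incomplete. Near the ellipsoids, incompleteness is generic even in the
$C^\infty$ topology.

Two of the ideas used below come from elsewhere. A closed geodesic whose
velocity returns rescaled is a familiar source of incompleteness in
Lorentzian geometry; see for instance~\cite{CR}. The idea of closing a
recurrent geodesic while leaving the geometry untouched at its crossings is
due to L. Rifford~\cite{R}, who carried it out for Riemannian metrics. We
prove the versions that we need.

An \textsl{ovaloid} is a smooth, closed, connected, embedded hypersurface
$M\subset\R^{n+1}$, $n\geq2$, whose second fundamental form $b$ with respect
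to the inner unit normal $\nu$ is positive definite. We write $g$ for the
induced metric, $\nabla^g$ for its Levi-Civita connection, and
$K=\det b/\det g$ for the Gauss--Kronecker curvature.

\begin{definition}[see \cite{NS}]
Let $Z$ be the vector field on $M$ given by
\[
b(Z,\cdot)=-\frac1{n+2}\,d\log K .
\]
The Blaschke normal of $M$ is $\xi=K^{1/(n+2)}(\nu+Z)$. The Blaschke
connection is the projection of the flat connection of $\R^{n+1}$ to $TM$
along $\xi$, that is,
\begin{equation}\label{conn}
\nabla_XY=\nabla^g_XY-b(X,Y)Z .
\end{equation}
\end{definition}

The connection $\nabla$ is invariant under affine transformations of
$\R^{n+1}$. The words geodesic and complete always refer to it.

For a $C^2$-small function $u\in C^\infty(M)$, let $M_u$ be the ovaloid
parametrized by $x\mapsto x+u(x)\nu(x)$. For $r\ge2$, the sets
$\{M_u:\|u\|_{C^r}<\varepsilon\}$ are the basic neighborhoods of $M$ in the
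$C^r$ topology. We compute these norms with the Riemannian metric $b$. We
identify $M_u$ with $M$ and mark its invariants with a subscript $u$. Then
$g_u$, $\nabla^{g_u}$, $b_u$ and $K_u$ depend smoothly on the $2$-jet of
$u$, while $Z_u$ and the Blaschke connection depend smoothly on the $3$-jet.
At a point where $u$ and $du$ vanish, we have $g_u=g$ and $b_u=b+\Hess u$.
Hence
\begin{equation}\label{logK}
\log K_u-\log K=\tr_b\Hess u+O\bigl(|u|+|du|+|\Hess u|^2\bigr).
\end{equation}

\begin{definition}
A regular curve $c$ in $M$ is a pregeodesic if $\nabla_{c'}c'=a\,c'$ for some
function $a$. A closed geodesic is a periodic pregeodesic
$c:\R/L\mathbb Z\to M$, traversed once. For such a curve we put
\[
I(c)=\oint a\,ds .
\]
\end{definition}

The number $I(c)$ is unchanged by orientation preserving reparametrizations,
and changes sign with the orientation. Our starting point is that it depends
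only on the curve and on the tangent planes of $M$ along it, although
$\nabla$ involves third derivatives of $M$.

\begin{theorem}\label{strip}
A closed geodesic $c$ is complete if and only if $I(c)=0$. If $N$ denotes the
principal normal of $c$ as a curve in $\R^{n+1}$, then
\begin{equation}\label{I}
I(c)=\oint\frac{\ip{\nu}{N'}}{\ip{\nu}{N}}\,ds .
\end{equation}
\end{theorem}

{\bf Proof:} An affine parameter on a pregeodesic is
\begin{equation}\label{t}
t(s)=\int_0^s\exp\Bigl(\int_0^\sigma a\Bigr)\,d\sigma .
\end{equation}
On a closed geodesic $t'(s+L)=e^{I(c)}t'(s)$. If $I(c)=0$, then $t$ maps $\R$
onto $\R$. Otherwise the geodesic covers an infinite length in finite affine
time, in one of the two directions, and so it cannot be extended.

Now let $s$ be Euclidean arclength and $T=c'$. Since
$\ip{\nu}{c''}=b(T,T)>0$, we have $c''=kN$ with $k>0$ and $\ip\nu N>0$.
Pairing $\nabla_TT=aT$ with $T$ by means of $b$, and using~\eqref{conn}, we
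get
\[
a=\frac{b(\nabla^g_TT,T)}{b(T,T)}-b(Z,T)
=-\frac{\ip{\nu'}{N}}{\ip{\nu}{N}}+\frac{(\log K)'}{n+2}.
\]
The functions $(\log K)'$ and $(\log\ip\nu N)'$ have integral zero, and
\eqref{I} follows.

\qed

\medskip

All our perturbations are supported in thin tubes, which we now describe. Let
$c:\R/L\mathbb Z\to M$ be a closed regular curve. As $M$ is orientable, the
$b$-orthogonal complement of $c'$ has a periodic $b$-orthonormal frame
$e_1,\dots,e_{n-1}$. Put
\[
\Psi(s,y)=\exp^b_{c(s)}\Bigl(\sum_j y_je_j(s)\Bigr),\qquad y\in\R^{n-1}.
\]
Near $y=0$ this is a local diffeomorphism, and along $y=0$ we have
$b=b(c',c')\,ds^2+|dy|^2$.

Call a parameter $s$ \textsl{simple} if $c(s')\neq c(s)$ for all $s'\neq s$.
The simple parameters form an open set. A compact set $S$ of simple
parameters has a neighborhood $S'$ such that, for small $\rho$, the map
$\Psi$ embeds $S'\times\{|y|<2\rho\}$, and the image meets the curve only in
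$c(S')$.

Fix an even cutoff function $\chi$, supported in $(-1,1)$ and equal to $1$
near $0$. Let $p(s,y)$ be a homogeneous polynomial of degree $d$ in $y$,
whose coefficients are smooth functions supported in $S$. Then
$\chi(|y|/\rho)\,p(s,y)$ defines a function on the embedded tube. We extend
it by zero to a smooth function $[p]_\rho$ on $M$. Note that
$[p]_\rho\circ\Psi=p$ near the whole circle $y=0$. If $d\geq3$ and
$u=[p]_\rho$, then~\eqref{logK} gives, near that circle,
\begin{equation}\label{tube}
\log K_u-\log K=\Delta_y\,p+O(|y|^{d-1}),
\qquad \Delta_y=\sum_j\frac{\pa^2}{\pa y_j^2}.
\end{equation}

The \textsl{defect} of a regular curve $c$ is the covector field
\[
E=\frac{b(\nabla_{c'}c'-a\,c',\,\cdot\,)}{b(c',c')},
\qquad\text{where}\quad a=\frac{b(\nabla_{c'}c',c')}{b(c',c')}.
\]
It annihilates $c'$, does not depend on the parametrization, and vanishes
exactly when $c$ is a pregeodesic. We measure it with $b$.

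\begin{prop}\label{correct}
Let $c$ be a closed regular curve whose defect $E$ is supported in a compact
set of simple parameters. For small $\rho$ put
\[
u=[p]_\rho,\qquad
p(s,y)=-\frac{n+2}{2(n+1)}\,|y|^2\sum_jE(e_j(s))\,y_j .
\]
Then $M_u$ contains $c$, is tangent to $M$ along $c$, and has $c$ as a
pregeodesic. Moreover,
\[
\limsup_{\rho\to0}\|u\|_{C^3}\leq C\sup|E|,
\]
where $C$ depends only on $n$ and $\chi$.
\end{prop}

{\bf Proof:} A coordinate derivative of $u$ of order at most three, with $j$
derivatives in $y$, is $O(\rho^{3-j})$. When $j=3$ it is bounded by
$C\sup|E|$. The vectors $\pa/\pa y_j$ are orthonormal and orthogonal to $c'$
along the curve, so the estimate follows. Since $\|u\|_{C^2}=O(\rho)$, the
hypersurface $M_u$ is an ovaloid for small $\rho$.

The $2$-jet of $u$ vanishes along $c$. Thus $\nu$, $b$, $K$ and $\nabla^g$
do not change there, and the covector $\alpha=d(\log K_u-\log K)$ annihilates
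$c'$. By~\eqref{conn}, the defect of $c$ in $M_u$ is $E+\alpha/(n+2)$. For a
linear function $\ell$ on $\R^{n-1}$ we have
$\Delta_y(|y|^2\ell)=2(n+1)\ell$. Hence~\eqref{tube} gives
$\alpha=-(n+2)E$, and the new defect is zero.

\qed

\medskip

This construction can be carried out in families. Suppose that $(M_t,c_t)$
depends smoothly on $t$, that $c_0$ is a closed geodesic of $M_0$, and that
the defects are supported in a fixed compact set of simple parameters of
$c_0$. For small $t$ we can use one value of $\rho$ and frames depending
smoothly on $t$. Then $u_t$ is smooth in $t$ and $u_0=0$. Therefore the
corrected ovaloids tend to $M_0$ in $C^\infty$ as $t\to0$.

We also note that \emph{all but finitely many parameters of a closed geodesic
are simple}. Indeed, parametrize it by arclength and suppose that
$c(s_1)=c(s_2)$ with $s_1\neq s_2$. If $c'(s_1)=c'(s_2)$, the curve is
traversed more than once. If $c'(s_1)=-c'(s_2)$, then $c(s_1+s)=c(s_2-s)$ for
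all $s$, and $c'$ vanishes halfway between $s_1$ and $s_2$. So the two
tangents are linearly independent, and such pairs $(s_1,s_2)$ are isolated.
They cannot accumulate on the diagonal, because $c$ is regular.

\begin{prop}\label{tilt}
An ovaloid with a closed geodesic is a $C^\infty$ limit of ovaloids having a
closed geodesic with $I<0$.
\end{prop}

{\bf Proof:} As we may reverse the orientation, it is enough to obtain
$I\neq0$. Let $c$ be the given closed geodesic and let $J$ be a compact
interval of simple parameters.

Suppose first that $c(J)$ lies in a $2$-plane $\Pi$. Since $\ip\nu N>0$, this
plane meets the tangent space of $M$ only in the tangent line of $c$. Deform
$c$ inside $M$, on a small interval in the interior of $J$, with nonzero
initial velocity orthogonal to $c'$. For small $t\ne0$ the deformed arc
$c_t(J)$ leaves $\Pi$. Its unchanged part still spans $\Pi$, so $c_t(J)$ is
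not planar. By Proposition~\ref{correct} in families, $c_t$ is a closed
geodesic of an ovaloid which is $C^\infty$-close to $M$. We may therefore
assume that $c(J)$ is not planar.

Let $X$ be a vector field along $c$, supported in the interior of $J$,
tangent to $M$, and orthogonal to $c'$ for $g$. Let $v=[p]_\rho$ with
$p=\sum_j\ip{X}{e_j}y_j$. The ovaloid $M_{tv}$ contains $c$, and its normal
along $c$ is proportional to $\nu-tX$. The defect of $c$ in $M_{tv}$ is
supported in $J$, and we remove it by Proposition~\ref{correct} in families.
This does not change the tangent planes along $c$. We obtain ovaloids tending
to $M$ in $C^\infty$ on which, by~\eqref{I}, the curve $c$ is a closed
geodesic with
\[
I=I(t)=\oint\frac{\ip{\nu-tX}{N'}}{\ip{\nu-tX}{N}}\,ds .
\]
Differentiating, we find
\[
I'(0)=-\oint\frac{\ip XW}{\ip\nu N}\,ds,
\qquad W=N'-\frac{\ip\nu{N'}}{\ip\nu N}\,N .
\]
The vector $W$ is tangent to $M$. If $I'(0)=0$ for every $X$, then $W$ is
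parallel to $c'$ on $J$. In that case $N'$ lies in the span of $c'$ and $N$,
so this span is constant and $c(J)$ is planar, contrary to our assumption.
Hence $I'(0)\neq0$ for some $X$, and then $I(t)\neq0$ for all small $t\neq0$.

\qed

\medskip

We next study the geodesics near a closed geodesic $c$, parametrized by
$b$-arclength. Let $\Gamma$ denote the Christoffel symbols of $\nabla$ in the
coordinates $(s,y)$, the index $0$ standing for $s$. Put $w=(1,y')$. The curve
$s\mapsto\Psi(s,y(s))$ is a pregeodesic exactly when
\begin{equation}\label{graph}
y_j''=-\Gamma^j(w,w)+\Gamma^0(w,w)\,y_j',\qquad 1\leq j\leq n-1,
\end{equation}
and in that case $a=\Gamma^0(w,w)$. The linearization of~\eqref{graph} at
$y=0$ has the form
\[
y''=A(s)y'+B(s)y .
\]
Let $P:(y(0),y'(0))\mapsto(y(L),y'(L))$ be its period map. We call $c$
\textsl{nondegenerate} if $1$ is not an eigenvalue of $P$, and
\textsl{attracting} if $P$ is a strict contraction for some norm.

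\begin{prop}\label{sink}
Suppose that $M$ has a closed geodesic with $I<0$. Then $M$ is a $C^3$ limit
of ovaloids having an attracting closed geodesic with $I<0$. It is also a
$C^\infty$ limit of ovaloids having a nondegenerate closed geodesic with
$I<0$.
\end{prop}

{\bf Proof:} From~\eqref{graph} and~\eqref{conn} we have, along $c$,
\begin{gather*}
\tr A=(n-1)\Gamma^0_{00}-2\sum_{j\geq1}\Gamma^j_{0j},\\
\Gamma^0_{00}+\sum_{j\geq1}\Gamma^j_{0j}
=\frac{\pa}{\pa s}\Bigl(\frac12\log\det g+\frac{\log K}{n+2}\Bigr).
\end{gather*}
Since $\Gamma^0_{00}=a$, this gives $\oint\tr A\,ds=(n+1)I$. Every real square
matrix is orthogonally similar to one with equal diagonal entries. So, after a
constant rotation of the frame,
\begin{equation}\label{diag}
\oint A_{jj}\,ds=\frac{n+1}{n-1}\,I<0\qquad\text{for every } j .
\end{equation}

Let $\eta(s)\in[0,1]$ be a smooth function supported in the set of simple
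parameters, let $\lambda\in\R$, and put
\[
u=[p]_\rho,\qquad p=\frac{n+2}{24}\,\lambda\,\eta(s)\sum_j j^2y_j^4 .
\]
The quantities $b$ and $\nabla^g$ change by $O(|y|^2)$, and~\eqref{tube} gives
\[
Z_u-Z=-\lambda\,\eta\sum_j j^2y_j\frac{\pa}{\pa y_j}+O(|y|^2).
\]
Thus $c$ is a closed geodesic of $M_u$ with the same value of $I$, and its
linearized equation is
\begin{equation}\label{jacobi}
y_j''=(Ay'+By)_j-\lambda\,\eta\,j^2y_j .
\end{equation}
Denote the period map of~\eqref{jacobi} by $P(\lambda,\eta)$.

Consider first the equation~\eqref{jacobi} with $\eta\equiv1$ and
$\lambda=\omega^2$, where $\omega$ is large. Put
$z_j=e^{-ij\omega s}(y_j'+ij\omega y_j)$, where $i=\sqrt{-1}$. Then
\[
z_j'=\frac12\sum_kA_{jk}
\Bigl(e^{i(k-j)\omega s}z_k+e^{-i(k+j)\omega s}\,\overline{z_k}\Bigr)
+O\bigl(|z|/\omega\bigr).
\]
The coefficients of this real linear system are bounded uniformly in
$\omega$. By the Riemann--Lebesgue lemma they converge weakly, as
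$\omega\to\infty$, to those of the system $z_j'=\frac12A_{jj}z_j$. By the
Arzel\`a--Ascoli theorem, applied to the integrated equation, the fundamental
solutions converge uniformly on $[0,L]$. We measure $(y,y')$ by the norm
\[
|z|=\Bigl(\sum_j (y_j')^2+j^2\omega^2y_j^2\Bigr)^{1/2}.
\]
By~\eqref{diag}, the corresponding operator norm of $P(\omega^2,1)$ tends to
$\exp\bigl(\frac{n+1}{2(n-1)}I\bigr)<1$.

Fix $\omega$ such that $P(\omega^2,1)$ is a strict contraction. The period map
depends continuously on $\eta\in L^1$, and only finitely many parameters are
not simple. Hence we can fix $\eta$, supported in the simple parameters, such
that $P(\omega^2,\eta)$ is still a strict contraction. For
$\lambda=\omega^2$ we have $\|u\|_{C^3}=O(\rho)$, and the first assertion
follows on letting $\rho\to0$.

The function $\lambda\mapsto\det(P(\lambda,\eta)-\mathrm{id})$ is entire and
does not vanish at $\omega^2$. It is therefore nonzero for all small
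$\lambda\neq0$. The second assertion follows on fixing $\rho$ and letting
$\lambda\to0$.

\qed

\begin{prop}\label{stable}
Suppose that $M$ has a nondegenerate closed geodesic $c$ with $I=I(c)<0$. Then
every ovaloid sufficiently $C^3$-close to $M$ has an incomplete closed
geodesic. If $c$ is attracting, then every such ovaloid also has a nonempty
open set of tangent vectors whose geodesics are incomplete.
\end{prop}

{\bf Proof:} We keep the coordinates $(s,y)$ of $M$. The Christoffel symbols
$\Gamma_u$ of $M_u$ converge uniformly to $\Gamma$ as $\|u\|_{C^3}\to0$. So
there is $\delta>0$ such that, for all $C^3$-small $u$,
\begin{equation}\label{loss}
\int_0^L\Gamma_u^0(w,w)\,ds<\frac I2
\end{equation}
along every curve with $|y|+|y'|\leq\delta$ on $[0,L]$.

Let $F_u$ be the period map of the nonlinear equation~\eqref{graph} for $M_u$.
Then $F_0(0)=0$ and $dF_0(0)=P$. Choose a small closed ball
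$D\subset\R^{2n-2}$ about $0$ with the following two properties. The solutions
for $M$ with initial data in $D$ satisfy $|y|+|y'|\leq\delta/2$ on $[0,L]$,
and $F_0-\mathrm{id}$ vanishes in $D$ only at $0$.

We apply Gronwall's inequality, using only the Lipschitz constant of the
equation for $M$. It shows that, for $C^3$-small $u$, the solutions for $M_u$
with initial data in $D$ satisfy $|y|+|y'|\leq\delta$ on $[0,L]$, and that
$F_u\to F_0$ uniformly on $D$. The map $F_0-\mathrm{id}$ has degree $\pm1$ on
$D$, so $F_u$ has a fixed point in $D$. The corresponding closed geodesic is
incomplete by~\eqref{loss} and~\eqref{t}.

If $c$ is attracting, we take for $D$ a small ball in a norm for which $P$ is
a strict contraction. Then $F_0$ maps $D$ into its interior, and hence
$F_u(D)\subset D$ for small $u$. Every solution starting in $D$ now exists for
all $s\geq0$ and satisfies~\eqref{loss} on each period. By~\eqref{t} it covers
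an infinite length in finite affine time. The positive multiples of the
tangent vectors of the solutions starting in the interior of $D$ fill an open
subset of the tangent bundle.

\qed

\medskip

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\geq2$. There is a set of ovaloids in $\R^{n+1}$, open and dense in the
$C^3$ topology, on each of which the Blaschke connection is incomplete. Each
of these ovaloids has an incomplete closed geodesic and a nonempty open set of
tangent vectors whose geodesics are incomplete.
\end{theorem}

{\bf Proof:} By Propositions~\ref{tilt}, \ref{sink} and~\ref{stable}, it is
enough to show that the ovaloids with a closed geodesic are $C^3$-dense. Fix
an ovaloid $M$ and $\varepsilon>0$.

The pregeodesics of unit Euclidean speed are the solutions of
\begin{equation}\label{flow}
\nabla^g_TT=b(T,T)\bigl(Z-\ip ZT\,T\bigr).
\end{equation}
This equation defines a smooth flow on the unit tangent bundle. That bundle is
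compact, so the flow has a recurrent orbit. Thus there are a pregeodesic
$\gamma$ and numbers $s_m\to\infty$ with
$(\gamma(s_m),\gamma'(s_m))\to(\gamma(0),\gamma'(0))$.

Choose $l>0$ such that $\gamma([0,l])$ lies in one chart, and choose a smooth
function $\psi$ on $[0,l]$ equal to $1$ near $0$ and to $0$ near $l$. Using
the chart, define
\[
c_m(s)=
\begin{cases}
\gamma(s)+\psi(s)\bigl(\gamma(s_m+s)-\gamma(s)\bigr),&0\leq s\leq l,\\
\gamma(s),&l\leq s\leq s_m .
\end{cases}
\]
The curves $\gamma(s_m+\cdot)$ converge smoothly to $\gamma$ on $[0,l]$. So
for large $m$, $c_m$ is a smooth closed regular curve with
$\sup|E|<\varepsilon$. By general position, a $C^\infty$-small deformation
gives a closed regular curve $c$, still with $\sup|E|<\varepsilon$, which is
embedded if $n\geq3$ and has only transverse double points if $n=2$.

When $n=2$ we have to remove the defect near the double points. Parametrize
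$c$ by $b$-arclength, let $s_0$ be one of its finitely many nonsimple
parameters, and work in a chart about $c(s_0)$. Let $\beta$ be the solution of
$\nabla_{\beta'}\beta'=a(s_0)\beta'$ having the position and velocity of $c$ at
$s_0$. Then $q=\beta-c$ satisfies
\[
q(s_0)=q'(s_0)=0,\qquad |q''(s_0)|_b=|E(s_0)|<\varepsilon .
\]
Put $\tilde c(s)=c(s)+\chi((s-s_0)/\tau)\,q(s)$. As $\tau\to0$ we have
$\tilde c\to c$ in $C^1$, and
\[
\tilde c''(s)-c''(s)=\vartheta\Bigl(\frac{s-s_0}{\tau}\Bigr)q''(s_0)+O(\tau),
\qquad \vartheta(x)=\frac12\bigl(x^2\chi(x)\bigr)''.
\]
Hence, for small $\tau$, the defect of $\tilde c$ is at most $C'\varepsilon$,
where $C'$ depends only on $\chi$. It vanishes near $s_0$, where
$\tilde c=\beta$.

We make this change at every nonsimple parameter. The old double points
persist, with the same parameters. There are no new ones, because the number
of double points of a closed curve with transverse crossings is locally
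constant in the $C^1$ topology.

In all dimensions we now have a closed regular curve whose defect is supported
in the simple parameters and is at most $C'\varepsilon$. By
Proposition~\ref{correct}, it is a closed geodesic of an ovaloid $M_u$ with
$\|u\|_{C^3}\leq2CC'\varepsilon$. The constants do not depend on the curve,
and $\varepsilon$ is arbitrary.

\qed

\medskip

We do not know whether the incomplete ovaloids are dense among all ovaloids in
the $C^\infty$ topology. They are dense near the ellipsoids, whose own
Blaschke connection is the Levi-Civita connection of a round metric.

\begin{theorem}\label{smooth}
Let $\mathcal U$ be the $C^3$-interior of the set of ovaloids with incomplete
Blaschke connection. The $C^\infty$-closure of $\mathcal U$ contains every
ovaloid with a closed geodesic, and it contains a $C^4$-neighborhood of every
ellipsoid. In particular, there are real analytic ovaloids with incomplete
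Blaschke connection arbitrarily $C^\infty$-close to the round sphere.
\end{theorem}

{\bf Proof:} The first assertion follows from Proposition~\ref{tilt}, the
second part of Proposition~\ref{sink}, and Proposition~\ref{stable}. For the
second assertion we use Seifert's stability theorem~\cite{S}, as extended to
all dimensions by Fuller~\cite{F}. The following form is sufficient.

\begin{prop}
Let $V_0$ be the vector field generating a free circle action on a closed
manifold, and suppose that the quotient has nonzero Euler characteristic. Then
every smooth vector field sufficiently $C^1$-close to $V_0$ has a periodic
orbit.
\end{prop}

By affine invariance we may assume that the ellipsoid is the unit sphere
$M=S^n$. Parametrize the pregeodesics of $M_u$ by the arclength of the round
metric. They are then the orbits of a vector field $V_u$ on the unit tangent
bundle of $S^n$, and $V_u\to V_0$ in $C^1$ as $\|u\|_{C^4}\to0$. The field
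$V_0$ generates the round geodesic flow, which is a free circle action. Its
quotient is the Grassmannian of oriented $2$-planes in $\R^{n+1}$, with Euler
characteristic $n$ for even $n$ and $n+1$ for odd $n$. So $M_u$ has a closed
geodesic for all $C^4$-small $u$.

The last assertion follows because $\mathcal U$ is open and real analytic
functions are dense in $C^\infty(S^n)$.

\qed

\medskip

Finally, completeness does not characterize the ellipsoids. Thus
Theorem~\ref{main} cannot be extended to all the other ovaloids.

\begin{theorem}
The Blaschke connection of an ovaloid of revolution is complete.
\end{theorem}

{\bf Proof:} Write $x=(\hat x,x_{n+1})$, with $M$ invariant under $O(n)$ acting
on $\hat x$. By symmetry $\hat x\wedge\hat\xi=0$. The acceleration of an
affinely parametrized geodesic is parallel to $\xi$, so
$\mu=|\hat x\wedge\dot{\hat x}|$ is constant along it.

If $\mu=0$, a nonconstant geodesic is a meridian. It is closed and planar, so
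$N'$ is tangent to it and $\ip{\nu}{N'}=0$. It is complete by
Theorem~\ref{strip}.

Suppose that $\mu\neq0$. Let $\sigma$ be the arclength along the meridians,
measured from one pole, and put $r(\sigma)=|\hat x|$. Let $k_1$ and $k_2$ be
the principal curvatures along the meridians and the parallels. Write
$Z=\zeta(\sigma)\,\pa/\pa\sigma$ and $f=K^{1/(n+2)}$, so that
$k_1\zeta=-f'/f$. By~\eqref{conn},
\[
\ddot\sigma=-\frac{f'}f\,\dot\sigma^2
+\mu^2\Bigl(\frac{r'}{r^3}+\frac{k_2\zeta}{r^2}\Bigr).
\]
Hence $\frac12f^2\dot\sigma^2+\mu^2G(\sigma)$ is constant, where
$G'=-f^2(r'r^{-3}+k_2\zeta r^{-2})$. At each pole $G$ is asymptotic to
$f^2/(2r^2)$, so $G$ is bounded below and tends to $+\infty$ at both poles. It
follows that $\dot\sigma$ and $1/r$ are bounded along the geodesic. Its
squared speed $\dot\sigma^2+\mu^2/r^2$ is then bounded, and since $M$ is
compact, the geodesic is complete.

\qed

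\end{document}
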